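\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\A}{\cat{A}}
\newcommand{\C}{\cat{C}}
\newcommand{\D}{\cat{D}}
\newcommand{\Pre}{\cat{P}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{Ho}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Simplicial coalgebraic models]{Simplicial coalgebraic models for all combinatorial model categories}
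\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every combinatorial model category $\A$ has a cofibrant replacement comonad whose coalgebras form a combinatorial and simplicial model category, left-induced from $\A$ and Quillen equivalent to it. Ching and Riehl proved this under the assumption that $\A$ is itself simplicial. A left-induced model structure, not simplicial in general, can also be obtained from Garner's small object argument, by using a suitable category of generating cofibrations. The latter result fails for accessible model categories.
\end{abstract}

\maketitle

Let $\A$ be a model category. By a \emph{cofibrant replacement comonad} on $\A$ we mean a comonad $c$ such that, for every object $Y$, the object $cY$ is cofibrant and the counit $\epsilon_Y\colon cY \to Y$ is a weak equivalence. A coalgebra for $c$ is then a cofibrant object with extra structure, and the category $\A_c$ of coalgebras comes with an adjunction
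\begin{equation} \label{eq:adj} u : \A_c \rightleftarrows \A : c. \end{equation}
A model structure on $\A_c$ is \emph{left-induced} if its cofibrations and weak equivalences are created by $u$. When it exists, it presents the homotopy theory of $\A$ by a category in which all objects are cofibrant and colimits are still computed in $\A$.

Ching and Riehl \cite[Theorem 2.5]{CR} proved that if $\A$ is combinatorial and simplicial, and $c$ comes from the enriched form of Garner's small object argument \cite{Garner}, then $\A_c$ has a left-induced model structure which is again combinatorial and simplicial. They conjectured that the simplicial hypothesis is not needed for the model structure to exist. For the comonad generated by a given set of cofibrations this was disproved by Campbell \cite[\S4]{Campbell}; see also \cite[Example 5.5]{BH}. Bourke and Henry \cite{BH} showed that one always obtains a right semi-model structure, even when $\A$ is only accessible, and that it is a model structure when cylinder objects lift to the coalgebras. For Lack's model category of $2$-categories, Campbell found a different comonad that does give a model structure. This leaves the question whether a good choice of $c$ is always possible.

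We show that it is, and moreover that the simplicial conclusion survives the removal of the simplicial hypothesis. Our main result, Theorem~\ref{thm:main}, says that \emph{every combinatorial model category $\A$ has an accessible cofibrant replacement comonad $c$ for which $\A_c$, with the left-induced structure, is a combinatorial and simplicial model category, and \eqref{eq:adj} is a Quillen equivalence}. That $\A$ is Quillen equivalent to some simplicial model category with all objects cofibrant was known from \cite{Dugger} and \cite{CR}. The point here is that such a model can be found that is comonadic over $\A$ itself.

The counit of our comonad is a trivial fibration at every fibrant object, whereas that of a Garner comonad is a trivial fibration at every object. We therefore prove a second result, closer to the original conjecture. Theorem~\ref{thm:garner} says that every combinatorial model category has a small \emph{category} of generating cofibrations whose Garner comonad admits the left-induced model structure.

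Two examples mark the limits of these results. The theorems cannot be merged: there is a combinatorial $\A$ for which $\A_c$ is never a simplicial model category if the counit is everywhere a trivial fibration (Proposition~\ref{prop:notboth}). And Theorem~\ref{thm:garner} does not extend to accessible model categories, even simplicial ones: for one such category, no accessible algebraic weak factorization system yields a left-induced model structure (Proposition~\ref{prop:accessible}). We do not know whether Theorem~\ref{thm:main} has an accessible analogue.

The proof of Theorem~\ref{thm:main} has two parts. First we build a category $\Pre$ of simplicial presheaves, thought of as formal cell complexes, with a left adjoint $F\colon \Pre \to \A$, and we let $c$ be the resulting comonad. As in Dugger's work \cite{DuggerU}, the functor $F$ is defined by resolutions in the sense of Dwyer and Kan \cite{DK}. Our resolutions have one additional level, of which all the others are retracts, so that $F$ detects isomorphisms of resolutions. Second, we show that $\A_c$ is a reflective subcategory of $\Pre$, from which it inherits its simplicial structure. This is in the spirit of Athorne's identification of coalgebras with cell complexes in topological spaces \cite{Athorne}. The difficulty for us is that cofibrations need not be monomorphisms, so the cells of a complex cannot be read off from its realization. A known fact about small coalgebras is proved in the appendix.

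\section{Small objects and left-induced model structures} \label{sec:small}

In Sections \ref{sec:small}--\ref{sec:garner}, $\A$ is a combinatorial model category. We write $\A^{2}$ for its category of arrows and $\pp$ for pushout-products. We begin by choosing a cardinal.

\begin{lemma} \label{lem:lambda}
There is an uncountable regular cardinal $\lambda$ such that, calling the $\lambda$-presentable objects \emph{small}:
\begin{enumerate}
\item $\A$ is locally $\lambda$-presentable, and has sets $I$ and $J$ of generating cofibrations and generating trivial cofibrations between small objects;
\item every map between small objects factors through a small object as a cofibration followed by a trivial fibration;
\item countable limits of small objects are small.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (1) holds for all large $\lambda$. Given a set of accessible functors, there are arbitrarily large regular $\lambda$ such that they all preserve $\lambda$-presentable objects \cite[2.19]{AR}. Apply this to the limit functors $\A^{\cat{J}} \to \A$ for countable categories $\cat{J}$, and to the functor $\A^2 \to \A$ giving the middle object in the small object argument for $I$. For uncountable $\lambda$, a countable diagram of $\lambda$-presentable objects is $\lambda$-presentable in the diagram category, so (2) and (3) follow.
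\end{proof}

We fix such a $\lambda$. Weak equivalences will be recognized by the following standard test.

\begin{lemma} \label{lem:test}
Let $g$ be a map in $\A$. Suppose that every morphism $f \to g$ in $\A^2$, with $f$ a map between small objects, factors through a weak equivalence between small objects. Then $g$ is a weak equivalence.
\end{lemma}
\begin{proof}
The map $g$ is the $\lambda$-filtered colimit of all such $f$, and by hypothesis the weak equivalences among them are cofinal. By Lemma~\ref{lem:lambda}(1), weak equivalences are closed under $\lambda$-filtered colimits. This is a result of Dugger and of Raptis and Rosick\'y; see \cite[Lemma 1.6]{CR}.
\end{proof}

Our model structures come from the next theorem, which rests on work of Makkai and Rosick\'y.

\begin{theorem}[Bayeh et al.\ {\cite[Theorem 2.23]{BHKKRS}}] \label{thm:induce}
Let $U\colon \cat{B} \to \cat{M}$ be a left adjoint from a locally presentable category to a combinatorial model category. Call a map in $\cat{B}$ a cofibration, or a weak equivalence, if its image under $U$ is one. If every map with the right lifting property against all cofibrations is a weak equivalence, then these classes make $\cat{B}$ a combinatorial model category.
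\end{theorem}

We call the hypothesis on lifting the \emph{acyclicity condition}. Cofibrations and weak equivalences of coalgebras are always understood in this way, with $U = u$.

\begin{corollary} \label{cor:induce}
Let $c$ be an accessible cofibrant replacement comonad on $\A$ that satisfies the acyclicity condition. Then $\A_c$ has a left-induced combinatorial model structure, all of its objects are cofibrant, and \eqref{eq:adj} is a Quillen equivalence.
\end{corollary}
\begin{proof}
The category $\A_c$ is locally presentable \cite[Proposition A.1]{CR}, so Theorem~\ref{thm:induce} applies. The underlying object of a coalgebra $X$ is a retract of $cX$, hence cofibrant. Since $\epsilon_Y$ is a weak equivalence, a coalgebra map $X \to cY$ is a weak equivalence exactly when its transpose is.
\end{proof}

\section{Resolutions with a top level}

In this section we enlarge the simplex category $\Delta$ by one object and study the diagrams on it.

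\begin{definition}
Let $\D$ be the category whose objects are the finite ordinals $[n]$, for $n \geq 0$, and the ordinal $\omega$. Its morphisms are $\id_\omega$ and all order-preserving maps with finite image.
\end{definition}

The category $\D$ is countable, $[0]$ is terminal in it, and \emph{every object is a retract of $\omega$}. It is a Reedy category in the sense of \cite[\S5.2]{Hovey}: injections raise degree, surjections lower it, and $\omega$ has degree $\omega$. We give $\A^\D$ the Reedy model structure. A diagram is \emph{small} if its values are small; it is then $\lambda$-presentable in $\A^\D$. By Lemma~\ref{lem:lambda}(2) and (3), the usual inductive construction factors a map of small diagrams through a small diagram, as a Reedy cofibration followed by a Reedy trivial fibration.

Write $y(d)$ for the presheaf of sets on $\D$ represented by $d$, and $L_\Delta$ for the restriction of a presheaf $L$ to $\Delta$. Thus $y(d)_\Delta$ is the nerve $Nd$ of the ordered set $d$. Restriction has a left adjoint $K \mapsto \widehat{K}$, given by
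\[ \widehat{K}([n]) = K_n, \qquad \widehat{K}(\omega) = \colim_{\omega \twoheadrightarrow [n]} K_n. \]
This colimit is directed, being indexed by the partitions of $\omega$ into finitely many intervals. Hence $K \mapsto \widehat{K}$ preserves finite limits as well as colimits. Put $\partial y([n]) = \widehat{\partial\Delta^n}$ and $\partial y(\omega) = \widehat{N\omega}$. The latter consists of all elements of $y(\omega)$ other than $\id_\omega$.

\begin{lemma} \label{lem:monos}
For every presheaf $L$ on $\D$, the counit $\widehat{L_\Delta} \to L$ is a pushout of a coproduct of copies of $\partial y(\omega) \to y(\omega)$. Every monomorphism of presheaves on $\D$ is a transfinite composite of pushouts of the maps $\partial y(d) \to y(d)$.
\end{lemma}
\begin{proof}
Every surjection $s\colon \omega \to [n]$ has a section in $\D$, so $s^*$ is injective on any presheaf. Hence the counit is a monomorphism, and it is bijective at the finite levels. Any monomorphism with this property is obtained by attaching one copy of $y(\omega)$ along $\partial y(\omega)$ for each missing element, since all non-identity maps into $\omega$ factor through finite ordinals.

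An arbitrary inclusion factors as $L \subset L \cup \widehat{L'_\Delta} \subset L'$. The second step is of the kind just described. The sections above show that $L \cap \widehat{L'_\Delta} = \widehat{L_\Delta}$. So the first step is a pushout of $\widehat{L_\Delta} \to \widehat{L'_\Delta}$, and we use the skeletal filtration of $L_\Delta \subset L'_\Delta$.
\end{proof}

For $V \in \A^\D$, let $V * L = \int^d L(d) \cdot V(d)$ be the colimit of $V$ weighted by $L$. Then $V * y(d) = V(d)$, and $V * \partial y(d)$ is the latching object of $V$ at $d$. For a simplicial set $K$ define
\[ (V \otimes K)(d) = V * (\widehat{K} \times y(d)). \]
Then $(V \otimes K) * L \cong V * (\widehat{K} \times L)$ for all $L$. Because $K \mapsto \widehat{K}$ preserves finite products, this is an action of $(\sSet,\times)$, and it preserves colimits in each variable. It therefore makes the locally presentable category $\A^\D$ into a tensored and cotensored simplicial category.

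\begin{definition}
A \emph{resolution} is a Reedy cofibrant diagram $V \in \A^\D$ that sends every map of $\D$ to a weak equivalence.
\end{definition}

Resolutions are closed under coproducts, pushouts along Reedy cofibrations, and transfinite composites of Reedy cofibrations, since these are levelwise homotopy colimits.

\begin{lemma} \label{lem:tensor}
Let $f\colon V \to V'$ be a Reedy cofibration.
\begin{enumerate}
\item For a monomorphism $L \to L'$ of presheaves on $\D$, the map $(V * L') \sqcup_{V * L} (V' * L) \to V' * L'$ is a cofibration. It is trivial if $f$ is.
\item If $V$ is a resolution and $L \to L'$ restricts to a weak equivalence $L_\Delta \to L'_\Delta$, then $V * L \to V * L'$ is a weak equivalence.
\item If $V$ is a resolution, so is $V \otimes K$ for every simplicial set $K$.
\item For a monomorphism $k$ of simplicial sets, $f \pp k$ is a Reedy cofibration. It is trivial if $f$ is, and also if $k$ is a weak equivalence and $V$ and $V'$ are resolutions.
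\end{enumerate}
\end{lemma}
\begin{proof}
For the maps $\partial y(d) \to y(d)$, part (1) is the description of (trivial) Reedy cofibrations by latching maps. The general case follows by Lemma~\ref{lem:monos}.

For (2), the restriction of $V$ to $\Delta$ is a cosimplicial frame on a cofibrant object. So $K \mapsto V * \widehat{K}$ is a left Quillen functor \cite[\S5.4]{Hovey}, and preserves all weak equivalences. As $N\omega$ is weakly contractible, a vertex of it gives a weak equivalence $V([0]) \to V * \partial y(\omega)$. The cofibration $V * \partial y(\omega) \to V(\omega)$ is therefore trivial. By Lemma~\ref{lem:monos}, $V * \widehat{L_\Delta} \to V * L$ is a trivial cofibration for every $L$, and (2) follows.

The relative latching map of $f \pp k$ at $d$ is the map in (1) for the monomorphism $\widehat{k} \pp (\partial y(d) \to y(d))$. This gives the first two claims of (4), and shows that $V \otimes K$ is Reedy cofibrant when $V$ is. Since $(\widehat{K} \times y(d))_\Delta = K \times Nd$, part (2) gives (3), and shows that $V \otimes -$ takes weak equivalences to levelwise weak equivalences when $V$ is a resolution. The last claim of (4) then follows from the 2-out-of-3 property.
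\end{proof}

The next lemma supplies enough resolutions. Its target $Z$ need not be fibrant.

\begin{lemma} \label{lem:extend}
Let $V_0$ be a small resolution and $g\colon V_0(\omega) \to Z$ a map to a small object. There are a Reedy cofibration $V_0 \to V$ to a small resolution and a weak equivalence $V(\omega) \to Z$ extending $g$.
\end{lemma}
\begin{proof}
For $d \in \D$, attach the cone $\widehat{\Delta^0 \star Nd}$ to $y(d)$ along $\widehat{Nd}$, and then attach a copy of $y(\omega)$ by identifying its vertex $0$ with the cone point. Call the result $B(d)$. It is functorial in $d$. The inclusion $y(\omega) \to B(d)$ of the last piece is natural in $d$, with constant domain, and is a weak equivalence on restriction to $\Delta$. Using this inclusion and $g$, form the pushout
\[ V'(d) = (V_0 * B(d)) \sqcup_{V_0(\omega)} Z. \]
The diagram $V'$ is small. By Lemma~\ref{lem:tensor}, each map $Z \to V'(d)$ is a trivial cofibration, so $V'$ sends all maps to weak equivalences. The inclusions $y(d) \to B(d)$ give a map $V_0 \to V'$.

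There is a map $\Delta^0 \star N\omega \to N\omega$ that is the identity on $N\omega$ and sends the cone point to $0$. It defines a map $B(\omega) \to y(\omega)$ that is the identity on both copies of $y(\omega)$. We obtain a retraction $V'(\omega) \to Z$, necessarily a weak equivalence, whose composite with $V_0(\omega) \to V'(\omega)$ is $g$. Now factor $V_0 \to V'$ through a small diagram $V$, as a Reedy cofibration followed by a Reedy trivial fibration.
\end{proof}

We end with two ways of recognizing a Reedy cofibration from its top level. Call a map of $\A$ \emph{rigid} if each of its lifting problems against a trivial fibration has exactly one solution. Rigid maps are cofibrations. Like any class defined by unique lifting, they are closed under retracts, pushouts and colimits in $\A^2$, and if $f$ and $gf$ are rigid then so is $g$.

\begin{lemma} \label{lem:rigid-reedy}
Let $f\colon V \to V'$ be a map in $\A^\D$ with $f_\omega$ rigid. Then $f$ and its codiagonal $V' \sqcup_V V' \to V'$ are Reedy cofibrations.
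\end{lemma}
\begin{proof}
Each $f_d$ is a retract of $f_\omega$, hence rigid. So $f * \partial y(d)$ is rigid, and so is its pushout along $V * \partial y(d) \to V(d)$. By cancellation the relative latching map of $f$ at $d$ is rigid. The codiagonal of $f_\omega$ is a retraction of a pushout of $f_\omega$, so it is rigid too, and the same argument applies to it.
\end{proof}

\begin{lemma} \label{lem:epi-reedy}
Let $e\colon V \to \overline{V}$ be a levelwise epimorphism and $m\colon \overline{V} \to V'$ a Reedy cofibration. If $(me)_\omega$ is a cofibration, then $me$ is a Reedy cofibration.
\end{lemma}
\begin{proof}
Fix $d$ and write $\partial V$ for $V * \partial y(d)$. Let $p\colon E \to B$ be a trivial fibration. A lifting problem for the relative latching map of $me$ consists of compatible maps
\[ a_1\colon V(d) \to E, \qquad a_2\colon \partial V' \to E, \qquad b\colon V'(d) \to B. \]
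The map $(me)_d$ is a retract of $(me)_\omega$, so there is $\ell\colon V'(d) \to E$ with $\ell m_d e_d = a_1$ and $p\ell = b$. The maps $\ell m_d$ and $a_2$ agree on $\partial \overline{V}$, because they agree on $\partial V$ and $\partial V \to \partial\overline{V}$ is an epimorphism. So $(\ell m_d, a_2, b)$ is a lifting problem for the relative latching map of $m$. Any solution of it solves the original problem.
\end{proof}

\section{Cell complexes and coalgebras}

We now construct the comonad. For a small simplicial category $\C$, let $\Pre$ be the category of simplicial functors $\C^{\mathrm{op}} \to \sSet$, which we call \emph{complexes}. Write $h_a = \C(-,a)$. A complex is \emph{small} if it has fewer than $\lambda$ simplices in total. A simplicial functor $\gamma\colon \C \to \A^\D$ has a realization
\[ |{-}|\colon \Pre \to \A^\D, \qquad |W| = \int^{a} \gamma(a) \otimes W(a), \]
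which preserves colimits and satisfies $|h_a| \cong \gamma(a)$ and $|W \times K| \cong |W| \otimes K$.

\begin{prop} \label{prop:cells}
One can choose $\C$ and $\gamma$ so that:
\begin{enumerate}
\item every complex is the $\lambda$-directed union of its small subcomplexes, each $h_a$ is small, and $|W|$ is small when $W$ is;
\item every $|W|$ is a resolution, and realization takes monomorphisms to Reedy cofibrations;
\item if $W$ is small and $f\colon |W| \to V$ is a Reedy cofibration to a small resolution, then there is a map $W \to W'$ such that $|W'| \cong V$ under $|W|$.
\end{enumerate}
\end{prop}
\begin{proof}
We build $\C$ as the union of a chain of full subcategories $\C_\alpha$, for $\alpha < \lambda$, starting with $\C_0 = \emptyset$ and taking unions at limit ordinals. Suppose that $\C_\alpha$ and $\gamma$ on it are given. Consider the pairs $(W,f)$ where $W$ is a small complex on $\C_\alpha$ and $f\colon |W| \to V$ is a Reedy cofibration to a small resolution. For one pair in each isomorphism class, adjoin an object $e$ with
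\[ \C(a,e) = W(a) \ \text{ for } a \in \C_\alpha, \qquad \C(e,e) = \Delta^0. \]
All other new mapping spaces are empty, and composition is the action of $\C_\alpha$ on $W$. Put $\gamma(e) = V$, and define $\gamma$ on $\C(a,e)$ by the map $\gamma(a) \otimes W(a) \to |W| \to V$. This defines $\C_{\alpha+1}$.

No object outside $\C_\alpha$ maps to an object of $\C_\alpha$. So a complex on $\C_\alpha$ is the same thing as a complex on $\C$ that is empty outside $\C_\alpha$, and this identification respects realization. For $e$ as above, write $\partial h_e = W \subset h_e$. This inclusion realizes to $f$. As $\lambda$ is regular, every small complex is empty outside some $\C_\alpha$. This proves (3).

Each $h_e$ is small, since it is obtained from $\partial h_e$ by adding $\Delta^0$ at $e$. Thus every simplex of a complex generates a small subcomplex. If $W$ is small, then $|W|$ is a colimit of fewer than $\lambda$ diagrams $\gamma(a) \otimes K$ in which $K$ has fewer than $\lambda$ simplices, and these diagrams are small. This proves (1).

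Given $W \subset W'$, let $W_\alpha$ be the subcomplex that agrees with $W'$ on $\C_\alpha$ and with $W$ elsewhere. Evaluating at each object, we see that $W_\alpha \to W_{\alpha+1}$ is a pushout of the coproduct of the maps
\[ (\partial h_e \to h_e) \pp (W(e) \to W'(e)), \qquad e \in \C_{\alpha+1} \smallsetminus \C_\alpha. \]
These realize to Reedy cofibrations by Lemma~\ref{lem:tensor}(4), and hence so does $W \to W'$. When $W$ is empty they realize to the maps $|\partial h_e| \otimes W'(e) \to \gamma(e) \otimes W'(e)$. By Lemma~\ref{lem:tensor}(3) and induction on $\alpha \leq \lambda$, with $\C_\lambda = \C$, every complex that is empty outside $\C_\alpha$ therefore realizes to a resolution. This proves (2).
\end{proof}

\begin{definition} \label{def:c}
Fix $\C$ and $\gamma$ as in Proposition~\ref{prop:cells}. Define $F\colon \Pre \to \A$ by $FW = |W|(\omega)$. Let $G$ be its right adjoint, with unit $\eta$ and counit $\epsilon$, and let $c = FG$ be the resulting comonad on $\A$.
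\end{definition}

The functor $F$ takes monomorphisms to cofibrations. Since $(GY)(a)_n = \A(F(h_a \times \Delta^n),Y)$, the functors $G$ and $c$ preserve $\lambda$-filtered colimits.

\begin{lemma} \label{lem:lift}
Let $f\colon V_0 \to V_1$ be a Reedy cofibration between small resolutions. Let $a\colon V_0 \to |GY|$ and $b\colon V_1(\omega) \to Y$ satisfy $\epsilon a_\omega = b f_\omega$. Then there is $a'\colon V_1 \to |GY|$ with $a'f = a$ and $\epsilon a'_\omega = b$.
\end{lemma}
\begin{proof}
The map $a$ factors through $|W|$ for some small $W \subset GY$. The pushout $|W| \sqcup_{V_0} V_1$ is a small resolution, so it is $|W'|$ for some $W \to W'$. The maps $FW \to Y$ and $b$ define a map $FW' \to Y$, whose transpose $W' \to GY$ extends the inclusion of $W$. Take $a'$ to be $V_1 \to |W'| \to |GY|$.
\end{proof}

\begin{prop} \label{prop:counit}
The comonad $c$ is a cofibrant replacement comonad. If $Y$ is fibrant, then $\epsilon_Y$ is a trivial fibration.
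\end{prop}
\begin{proof}
Each $cY$ is cofibrant by Proposition~\ref{prop:cells}(2). Consider a square from a map $j\colon Q \to Z$ between small objects to $\epsilon_Y$. The map $Q \to cY$ factors through $FW$ for some small $W \subset GY$. Put $Z_1 = FW \sqcup_Q Z$, a small object over $Y$. Lemma~\ref{lem:extend} gives a Reedy cofibration $|W| \to V$ and a weak equivalence $V(\omega) \to Z_1$ under $FW$. By Lemma~\ref{lem:lift}, the composite $V(\omega) \to Z_1 \to Y$ lifts to $cY$ under $FW$. So our square factors through $V(\omega) \to Z_1$, and $\epsilon_Y$ is a weak equivalence by Lemma~\ref{lem:test}.

Now let $Y$ be fibrant and $j \in J$. This time let $|W| \to V$ be the pushout of $\D(\omega,-) \cdot j$ along the map $\D(\omega,-) \cdot Q \to |W|$ adjoint to $Q \to FW$. It is a trivial Reedy cofibration, so $V$ is a small resolution. The summand indexed by $\id_\omega$ gives a map $Z_1 \to V(\omega)$, which is a pushout of a coproduct of copies of $j$. Hence $Z_1 \to Y$ extends over $V(\omega)$. Lemma~\ref{lem:lift} lifts this extension to $cY$, and the restriction to $Z$ is a diagonal for our square. Thus $\epsilon_Y$ is a fibration.
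\end{proof}

Let $\Phi\colon \Pre \to \A_c$ be the comparison functor, $\Phi W = (FW, F\eta_W)$. Its right adjoint $R$ sends a coalgebra $(X, \delta\colon X \to cX)$ to the equalizer $RX \subset GX$ of
\[ d_0 = G\delta, \quad d_1 = \eta_{GX} \colon \ GX \rightrightarrows GcX. \]
These two maps have the common retraction $G\epsilon$, and the equalizer of $Fd_0$ and $Fd_1$ is $\delta$. The counit $\varphi\colon FRX \to X$ of $\Phi \dashv R$ is the composite of $FRX \to cX$ with $\epsilon$, and $\delta\varphi$ is the map $FRX \to cX$ itself. For $W \subset RX$, let $\varphi_W\colon FW \to X$ be the restriction of $\varphi$. Our aim is to show that $\varphi$ is invertible. We call a coalgebra \emph{small} if its underlying object is small.

\begin{lemma} \label{lem:rigid}
For a small coalgebra $X$ there is a small $W_0 \subset RX$ such that $\varphi_W$ is rigid whenever $W_0 \subset W \subset RX$.
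\end{lemma}
\begin{proof}
For any $W \subset RX$, the map $\delta\varphi_W = F(W \subset GX)$ is a cofibration. As $\delta$ is a split monomorphism, $\varphi_W$ is a retract of this map, and is a cofibration too. It remains to find $W_0$ such that lifts for $\varphi_{W_0}$ are unique; they are then unique for all larger $W$.

Since $X$ is small, $\delta$ factors through a map $\delta'\colon X \to FW_1$ for some small $W_1 \subset GX$. For the same reason there is a small $W_2 \subset GcX$ such that $d_0$ and $d_1$ restrict to maps $d_0',d_1'\colon W_1 \to W_2$ with $Fd_0' \circ \delta' = Fd_1' \circ \delta'$. Put $W_0 = W_1 \cap RX$. The maps $d_i$ are injective, and if $d_0x = d_1x'$ then applying $G\epsilon$ gives $x = x'$, so that $x \in RX$. Hence
\[ m = (d_0',d_1')\colon W_1 \sqcup_{W_0} W_1 \to W_2 \]
is a monomorphism, and $Fm$ is a cofibration. Let $r_1\colon FW_1 \to X$ and $r_2\colon FW_2 \to X$ be the restrictions of $\epsilon$ and $\epsilon \circ c\epsilon$. Then $r_1\delta' = \id$ and $r_2 \circ Fd_i' = r_1$.

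Let $p\colon E \to B$ be a trivial fibration, and let $a,b\colon X \to E$ satisfy $pa = pb$ and $a\varphi_{W_0} = b\varphi_{W_0}$. The maps $(ar_1,br_1)\colon F(W_1 \sqcup_{W_0} W_1) \to E$ and $par_2\colon FW_2 \to B$ form a square from $Fm$ to $p$. If $\ell\colon FW_2 \to E$ is a diagonal, then
\[ a = ar_1\delta' = \ell \circ Fd_0' \circ \delta' = \ell \circ Fd_1' \circ \delta' = br_1\delta' = b. \qedhere \]
\end{proof}

\begin{theorem} \label{thm:reflective}
The counit $\varphi\colon \Phi RX \to X$ is invertible for every coalgebra $X$. Thus $R$ identifies $\A_c$ with a full reflective subcategory of $\Pre$.
\end{theorem}
\begin{proof}
The functor $\Phi R$ preserves $\lambda$-filtered colimits, and by Proposition~\ref{prop:small} every coalgebra is a $\lambda$-filtered colimit of small ones. So we may assume that $X$ is small. The idea is to attach all of $X$ as a single cell.

Let $i\colon V \to |GX|$ be the equalizer of $|d_0|$ and $|d_1|$ in $\A^\D$. We may take $V(\omega) = X$ and $i_\omega = \delta$. Each $V(d)$ is a retract of $X$, so $V$ is small. We claim that $V$ sends all maps to weak equivalences. An endomorphism $\theta$ of $\omega$ acts on $|GX|(\omega)$ as the identity in $\Ho(\A)$, since it commutes with the weak equivalence to $|GX|([0])$. As $\delta$ is a split monomorphism, $V(\theta)$ is also the identity in $\Ho(\A)$. Every map of $\D$ is a retract of an endomorphism of $\omega$ in the following sense: it has the form $r\theta s$, where $s$ is a split monomorphism into $\omega$ and $r$ is a split epimorphism out of $\omega$. The idempotents of $\omega$ associated with $r$ and $s$ act as the identity in $\Ho(\A)$, so $V(r)$ and $V(s)$ are invertible there. The claim follows.

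Let $W$ be small with $W_0 \subset W \subset RX$, where $W_0$ is as in Lemma~\ref{lem:rigid}. The map $|W| \to |GX|$ factors through a map $f\colon |W| \to V$ with $f_\omega = \varphi_W$. By Lemma~\ref{lem:rigid-reedy}, both $f$ and its codiagonal $\nabla\colon V \sqcup_{|W|} V \to V$ are Reedy cofibrations. In particular $V$ and $V \sqcup_{|W|} V$ are small resolutions. By Proposition~\ref{prop:cells}(3) we may identify $f$ with the realization of a map $W \to W'$. Then $FW' = X$. Let $x\colon W' \to GX$ be the transpose of $\id_X$. It extends the inclusion of $W$.

The two maps $|x|, i\colon V \to |GX|$ agree on $|W|$, and at level $\omega$ both are sections of $\epsilon$. Applying Lemma~\ref{lem:lift} to $\nabla$, with $a = (|x|,i)$ and $b = \id_X$, we find that $|x| = i$. So $Fx = \delta$. The transposes of $d_0x$ and $d_1x$ are $\delta$ and $Fx$, and hence $x$ factors through $RX$. Applying $F$ to this factorization gives a map $s_W\colon X \to FRX$ with
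\[ \varphi s_W = \id_X, \qquad s_W\varphi_W = F(W \subset RX). \]

The first equation shows that $\varphi$ is a split epimorphism. Let $a,b\colon Q \to FRX$ satisfy $\varphi a = \varphi b$, with $Q$ small. Both factor through $FW$ for some $W$ as above, and the second equation gives $a = s_W\varphi a = s_W\varphi b = b$. So $\varphi$ is also a monomorphism, and is invertible.
\end{proof}

\section{The simplicial model structure on coalgebras}

We first transfer the simplicial structure of $\Pre$ to $\A_c$, by the argument of Day's reflection theorem \cite{Day}. Write $\Gamma X = |RX|$. This is a resolution, and $(\Gamma X)(\omega) \cong uX$ by Theorem~\ref{thm:reflective}.

\begin{lemma} \label{lem:simplicial}
The category $\A_c$ is a tensored and cotensored simplicial category, and $\Gamma\colon \A_c \to \A^\D$ preserves colimits and tensors.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the class of maps in $\Pre$ inverted by $\Phi$. The essential image of $R$ consists of the complexes orthogonal to $\Sigma$. A map $g$ lies in $\Sigma$ exactly when $Fg = |g|_\omega$ is invertible. Every level of $|g|$ is a retract of this one, so that happens exactly when $|g|$ is invertible. Since $|g \times K| \cong |g| \otimes K$, the class $\Sigma$ is closed under $- \times K$. The image of $R$ is therefore closed under cotensors. So $\A_c$ inherits mapping spaces and cotensors from $\Pre$, and has tensors $X \otimes K = \Phi(RX \times K)$.

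The units $W \to R\Phi W$ lie in $\Sigma$, so $\Gamma\Phi W \cong |W|$. Colimits and tensors in $\A_c$ are obtained by applying $\Phi$ to those in $\Pre$, and realization preserves the latter.
\end{proof}

\begin{lemma} \label{lem:sm7}
Let $f$ be a cofibration in $\A_c$ and $k$ a monomorphism of simplicial sets. Then $f \pp k$ is a cofibration, and it is a weak equivalence if $f$ or $k$ is.
\end{lemma}
\begin{proof}
Factor $Rf$ in $\Pre$ as an epimorphism $e$ followed by a monomorphism $m$. Then $|e|$ is a levelwise epimorphism, as realization and evaluation preserve colimits, and $|m|$ is a Reedy cofibration. Since $(\Gamma f)_\omega \cong uf$, Lemma~\ref{lem:epi-reedy} shows that $\Gamma f$ is a Reedy cofibration. It is a map of resolutions, so it is trivial if $f$ is a weak equivalence. By Lemma~\ref{lem:simplicial} we have $u(f \pp k) \cong (\Gamma f \pp k)_\omega$, and Lemma~\ref{lem:tensor}(4) applies.
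\end{proof}

\begin{theorem} \label{thm:main}
Let $\A$ be any combinatorial model category. Then the comonad $c$ of Definition~\ref{def:c} is an accessible cofibrant replacement comonad, whose counit is a trivial fibration at every fibrant object. The left-induced model structure on $\A_c$ exists and is combinatorial and simplicial. All of its objects are cofibrant, and $u \dashv c$ is a Quillen equivalence.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:counit}, Corollary~\ref{cor:induce} and Lemmas~\ref{lem:simplicial} and~\ref{lem:sm7}, only the acyclicity condition remains. We use the dual of Quillen's path object argument, as in \cite[\S2.2]{HKRS}. For a coalgebra $X$, Lemma~\ref{lem:sm7} applied to $\emptyset \to X$ shows that
\[ X \sqcup X \to X \otimes \Delta^1 \to X \]
is a cofibration followed by a weak equivalence. Let $g\colon X \to Y$ have the right lifting property against all cofibrations. Lifting against $\emptyset \to Y$ gives a section $s$ of $g$. Lifting against $X \sqcup X \to X \otimes \Delta^1$ gives a homotopy from $\id_X$ to $sg$. So $ug$ is invertible in $\Ho(\A)$, and is a weak equivalence.
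\end{proof}

\section{Comonads from the small object argument} \label{sec:garner}

We recall what we need about algebraic weak factorization systems from \cite{Garner} and \cite[\S2]{BG}. Such a system is a functorial factorization whose left and right parts carry compatible structures of a comonad $\mathbb{L}$ and a monad $\mathbb{R}$ on $\A^2$. An identity map has a unique $\mathbb{L}$-coalgebra structure, and a pushout of an $\mathbb{L}$-coalgebra is again one. Composable $\mathbb{L}$-coalgebras have a composite $\mathbb{L}$-coalgebra; this composition is unital, and takes composable morphisms of $\mathbb{L}$-coalgebras to morphisms of $\mathbb{L}$-coalgebras.

Restricting $\mathbb{L}$ to the maps $\emptyset \to Y$ gives a comonad $c$ on $\A$, whose coalgebras are the $\mathbb{L}$-coalgebras with initial domain. So if $X$ is a $c$-coalgebra and $j\colon X \to Y$ is an $\mathbb{L}$-coalgebra, composition makes $Y$ a $c$-coalgebra. The square $(\id,j)\colon \id_X \to j$ is a morphism of $\mathbb{L}$-coalgebras, and so $j$ becomes a map of $c$-coalgebras. We say that the system \emph{realizes the cofibrations} if its underlying weak factorization system is that of the cofibrations and trivial fibrations. In that case $c$ is a cofibrant replacement comonad and every $\epsilon_Y$ is a trivial fibration.

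Garner's argument produces such a system from any functor $\cat{G} \to \A^2$ with $\cat{G}$ small, and this functor lifts to the $\mathbb{L}$-coalgebras. An $\mathbb{R}$-algebra is a map with chosen solutions to its lifting problems against the objects of $\cat{G}$, compatible with the morphisms of $\cat{G}$. The factorization is built from the functors $\A^2(j,-)$, for $j$ in $\cat{G}$, by colimits and composition. It therefore preserves $\lambda$-filtered colimits if each $j$ is a map between small objects.

In Campbell's counterexample, maps of coalgebras cannot collapse a cell, and his remedy for $2$-categories is to allow generating $1$-cells to map to identities \cite{Campbell}. The following definition provides such degeneracies in general.

\begin{definition} \label{def:G}
For each epimorphism $f\colon P \to Q$ between small objects, up to isomorphism, choose a factorization
\[ P \xrightarrow{\ j_f\ } M_f \xrightarrow{\ q_f\ } Q \]
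as a cofibration followed by a trivial fibration, with $M_f$ small. Let $\cat{G}$ be the disjoint union of the set $I$ and, for each $f$, one arrow, which is sent to the morphism $(f,q_f)\colon j_f \to \id_Q$ of $\A^2$.
\end{definition}

\begin{theorem} \label{thm:garner}
Let $\A$ be any combinatorial model category. The algebraic weak factorization system generated by $\cat{G}$ realizes the cofibrations. For its comonad $c$, the left-induced model structure on $\A_c$ exists and is combinatorial, and $u \dashv c$ is a Quillen equivalence.
\end{theorem}
\begin{proof}
Every $\mathbb{R}$-algebra lifts against $I$, so is a trivial fibration. Conversely, let $p\colon E \to B$ be a trivial fibration. Compatibility with $\cat{G}$ asks only that, for each $x\colon Q \to E$, the lifting problem $(xf,pxq_f)\colon j_f \to p$ be solved by $xq_f$. Since $f$ is an epimorphism, the problem determines $x$, so these demands do not conflict. The other lifts can be chosen freely. Thus the system realizes the cofibrations.

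By Corollary~\ref{cor:induce} it remains to check acyclicity. Let $g\colon X \to Y$ in $\A_c$ have the right lifting property against all cofibrations, and consider a square to $ug$ from a map $A \to B$ between small objects. By Proposition~\ref{prop:small}, the map $A \to X$ factors through a small coalgebra $X'$ over $X$. Applying part (1) of that proposition to $X' \to X' \sqcup_A B \to Y$, we see that our square factors through a square of coalgebras $g' \to g$, where $g'\colon X' \to Y'$ is a map of small coalgebras.

The coalgebra map $f = (g',\id)\colon X' \sqcup Y' \to Y'$ is a split epimorphism. The $\mathbb{L}$-coalgebra $j_f$ makes $M_f$ a $c$-coalgebra under $X' \sqcup Y'$. Composing the morphisms of $\mathbb{L}$-coalgebras
\[ (\id_\emptyset,f)\colon (\emptyset \to X' \sqcup Y') \to (\emptyset \to Y') \qquad \text{and} \qquad (f,q_f)\colon j_f \to \id_{Y'} \]
shows that $q_f\colon M_f \to Y'$ is a map of $c$-coalgebras. The map $X' \to M_f$ is a cofibration because $Y'$ is cofibrant. So $M_f \to Y' \to Y$ lifts through $g$ under $X'$. Hence our square factors through the weak equivalence $q_f$, and Lemma~\ref{lem:test} shows that $g$ is a weak equivalence.
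\end{proof}

\section{Two counterexamples}

We first show that the word `fibrant' cannot be deleted from Theorem~\ref{thm:main}, and that the word `simplicial' cannot be added to Theorem~\ref{thm:garner}.

\begin{prop} \label{prop:notboth}
There is a combinatorial model category $\A$ with the following property. If $c$ is a cofibrant replacement comonad on $\A$ and every $\epsilon_Y$ is a trivial fibration, then no simplicial enrichment makes $\A_c$, with the left-induced classes, a simplicial model category.
\end{prop}
\begin{proof}
Let $\A$ be the presheaf category whose objects $(S,Z)$ consist of a set $S$ of labels and a reflexive directed multigraph $Z$, with a function from the vertices of $Z$ to $S$. Let $I$ consist of the four maps that freely
\begin{enumerate}
\item add a label;
\item add a vertex with a given label;
\item identify two vertices with the same label;
\item add an edge between two given vertices.
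\end{enumerate}
A map with the right lifting property against $I$ is surjective on vertices, and every edge, degenerate or not, lifts along it with any prescribed lifts of its endpoints. Such a map is therefore bijective on $\pi_0Z$. Let $\A'$ be $\A$ with the model structure whose cofibrations are generated by $I$ and in which all maps are weak equivalences. Give $\Set$ the model structure whose weak equivalences are the bijections. Theorem~\ref{thm:induce}, applied to $(\id,\pi_0)\colon \A \to \A' \times \Set$, gives a combinatorial model structure on $\A$. Its cofibrations are generated by $I$, and its weak equivalences are the maps bijective on $\pi_0Z$. Cofibrations are injective on labels, and send distinct nondegenerate edges to distinct nondegenerate edges, because this holds for relative $I$-cell complexes and passes to retracts.

Let $X$ be the cofree coalgebra on $(*,\emptyset)$. Its graph is empty and its set of labels is not. Let $X \to Y$ add one vertex $z$. This map is rigid, by (2) and (3). So $X \to cX \to cY$ extends to a section $\delta$ of $\epsilon_Y$. The two sides of the coassociativity equation for $\delta$ are sections of the trivial fibration $ccY \to Y$ that agree on $X$, so they are equal. Thus $X \to Y$ is a map of coalgebras. Its codiagonal $\nabla\colon Y \sqcup_X Y \to Y$ is a cofibration, by (3).

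Suppose that $\A_c$ is a simplicial model category. Then $\nabla \otimes \Delta^1$ is a cofibration. The graph of $X \otimes \Delta^1$ is empty, since it maps to that of $X$. So on graphs $\nabla \otimes \Delta^1$ is the fold map of $Y \otimes \Delta^1$, and it follows that $Y \otimes \Delta^1$ has no nondegenerate edges. The map $Y \sqcup Y \to Y \otimes \Delta^1$ is a cofibration too, so the two copies of $z$ receive different labels. Hence the graph of $Y \otimes \Delta^1$ has at least two components. This is impossible, as $Y \otimes \Delta^1 \to Y$ is a weak equivalence.
\end{proof}

A model category is \emph{accessible} if it is locally presentable and both of its factorizations can be given by accessible functors. It then has an accessible algebraic weak factorization system realizing its cofibrations \cite{GKR}. We show that the right semi-model structure of \cite{BH} can fail to be a model structure for every choice of this system. The key is that a cylinder on a wedge must collapse an edge.

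\begin{lemma} \label{lem:wedge}
Let $A_1$ and $A_2$ be pointed simplicial sets weakly equivalent to the circle. Let $\sigma\colon C \to A_1 \vee A_2$ be a weak equivalence with sections $i_0$ and $i_1$. Then $i_0(*)$ and $i_1(*)$ lie in the same component of the fibre $C_0 = \sigma^{-1}(*)$.
\end{lemma}
\begin{proof}
Put $C_n = \sigma^{-1}(A_n)$ for $n = 1,2$. Then $C = C_1 \sqcup_{C_0} C_2$, and the fundamental groupoid $\Pi$ preserves this pushout. Let $a_n$ generate $\pi_1A_n$. Choose a functor $\theta$ from $\Pi(A_1 \vee A_2)$ to the free group on $a_1,a_2,t$ that sends each loop $a_n$ to the generator of the same name. For a vertex $v$ of $C$, put $\tau(v) = t$ if $v$ lies in the component of $i_0(*)$ in $C_0$, and $\tau(v) = 1$ otherwise. Define a functor $\rho$ on $\Pi C$ by sending $\beta\colon v \to w$ to
\[ \theta\sigma(\beta) \ \text{ for $\beta$ in } \Pi C_1, \qquad \tau(w)\,\theta\sigma(\beta)\,\tau(v)^{-1} \ \text{ for $\beta$ in } \Pi C_2. \]
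Both formulas give $1$ on $\Pi C_0$. If the lemma fails, then $\rho i_0(a_1a_2) = a_1ta_2t^{-1}$ and $\rho i_1(a_1a_2) = a_1a_2$, and these words are not conjugate. But the two loops are conjugate in $\Pi C$, since the equivalence $\Pi\sigma$ sends them to the same loop.
\end{proof}

\begin{prop} \label{prop:accessible}
There is an accessible and simplicial model category $\A$ with the following property. If $c$ is the comonad of any accessible algebraic weak factorization system realizing the cofibrations, then $\A_c$ has no left-induced model structure.
\end{prop}
\begin{proof}
Let $\A$ be the category of maps $X = (X' \to X'')$ of simplicial sets, that is, of simplicial objects in $\Set^2$. An \emph{orbit} is an object $(S \to *)$ with $S$ a set. Dror Farjoun \cite{Farjoun} constructed a simplicial model structure on $\A$ in which $f$ is a weak equivalence, or a fibration, exactly when the map of simplicial sets $\Hom(T,f)$ is one for every orbit $T$. Chorny \cite{Chorny} showed that it is not cofibrantly generated.

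We first describe its factorizations; compare \cite{GHSS}. Call a subobject of $X$ \emph{saturated} if its part in $X'$ is the full preimage of its part in $X''$. Let $k\colon K \to L$ range over the boundary inclusions of simplices, or over the horn inclusions. For a map $f$, the squares from $k$ to the two components of $f$ form an object $\mathrm{Sq}(k,f)$ of $\Set^2$, which is a coproduct of orbits. Attach $\mathrm{Sq}(k,f) \times L$ to the domain of $f$ along $\mathrm{Sq}(k,f) \times K$, for all $k$, and repeat this $\omega$ times. Each stage is saturated in the next, so for an orbit $T$ any map from $T \times K$ to the union lands in a finite stage. The right factor therefore lifts against all $T \times k$, and we have obtained the two factorizations. They preserve filtered colimits, so $\A$ is accessible. Passing to retracts, we also see that cofibrations are saturated monomorphisms, and that
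\begin{equation} \label{eq:nondeg}
\text{if $X$ is cofibrant, then $X' \to X''$ preserves nondegenerate edges.}
\end{equation}

Choose an uncountable regular $\lambda$ such that $c$ preserves $\lambda$-filtered colimits, and let $T$ be the orbit $(\lambda \to *)$. For an object $Z$ over $T$, let $HZ$ be its simplicial set of sections. This is the part of $\Hom(T,Z)$ lying over the point $\id$ of the discrete simplicial set $\Hom(T,T)$, so $H$ preserves weak equivalences.

Choose a section $T \to cT$ of $\epsilon_T$. Let $T \to N \to T \times S^1$ be the algebraic factorization of the inclusion at the base point. Form the object
\[ Y = cT \sqcup_T N \sqcup_T N \]
over $T$. It is a $c$-coalgebra, being obtained from $cT$ by two pushouts of an $\mathbb{L}$-coalgebra. Since $T$ is saturated in $N$, any map $T \times \Delta^n \to Y$ lands in one of the three pieces. So $HY = (HcT \vee HN) \vee HN$, where $HcT$ is weakly contractible and $HN$ is weakly equivalent to $S^1$.

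Suppose that the left-induced model structure exists. Factor the fold map of $Y$ in $\A_c$ as a cofibration $(i_0,i_1)\colon Y \sqcup Y \to C$ followed by a weak equivalence $\sigma\colon C \to Y$, and regard $C$ as lying over $T$ by means of $\sigma$. The vertices $i_0(*)$ and $i_1(*)$ of $HC$ are distinct. By Lemma~\ref{lem:wedge} there is a nondegenerate edge $e$ of $HC$ whose image in $HY$ is degenerate. It consists of an edge $e''$ of $C''$ and, for each $\alpha \in \lambda$, an edge $e_\alpha$ of $C'$ lying over both $e''$ and $\alpha$. If $e''$ were degenerate, then by \eqref{eq:nondeg} so would be all the $e_\alpha$, and hence $e$. So $e''$ and all the $e_\alpha$ are nondegenerate.

By Proposition~\ref{prop:small} there is a coalgebra map $z\colon Z \to C$ whose image contains $e''$, where $Z$ has fewer than $\lambda$ simplices. Let $D$ be the coequalizer of the coalgebra maps $z$ and $i_0\sigma z$. In $D''$ the edge $e''$ becomes degenerate. The two maps agree over $T$, and the part of $Z'$ over some $\alpha \in \lambda$ is empty. Over this $\alpha$ the map $C' \to D'$ is an isomorphism, so $e_\alpha$ remains nondegenerate. By \eqref{eq:nondeg} the coalgebra $D$ is not cofibrant in $\A$, a contradiction.
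\end{proof}

\appendix
\section{Small coalgebras}

The following fact is known; see \cite{AP} for coalgebras over an endofunctor and \cite[\S3]{Ramzi} for $\infty$-categorical versions. We prove it in the form used above. As before, `small' means that the underlying object is $\lambda$-presentable.

\begin{prop} \label{prop:small}
Let $\lambda$ be an uncountable regular cardinal, $\A$ a locally $\lambda$-presentable category, and $c$ a comonad on $\A$ that preserves $\lambda$-filtered colimits.
\begin{enumerate}
\item Let $X' \to X$ be a map of coalgebras with $X'$ small, factored in $\A$ through a small object $Q$. Then it factors in $\A_c$ through a small coalgebra $X''$ that receives a map $Q \to X''$ under $X'$ and over $X$.
\item Every coalgebra is a $\lambda$-filtered colimit of small coalgebras.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\nu$ for the comultiplication of $c$ and $\delta$ for the structure map of $X$. We construct small objects $q_n\colon Q_n \to X$, maps $t_n\colon Q_n \to Q_{n+1}$ over $X$, and maps $\delta_n\colon Q_n \to cQ_{n+1}$ with $c(q_{n+1})\delta_n = \delta q_n$, such that
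\[ \epsilon\delta_n = t_n, \qquad \delta_nt_{n-1} = c(t_n)\delta_{n-1}, \qquad c(\delta_n)\delta_{n-1} = \nu\, c(t_n)\delta_{n-1}, \]
the last two for $n \geq 1$. Let $t_0$ be the given map $X' \to Q$, and let $\delta_0$ be the structure map of $X'$ followed by $c(t_0)$.

Suppose that $Q_n$ and $\delta_{n-1}$ are given. The object $X$ is the $\lambda$-filtered colimit of the small objects $Q'$ under $Q_n$ and over $X$, and $c$ and $cc$ preserve this colimit. So $\delta q_n$ factors through some $cQ'$. The three equations have small domains, and they hold after mapping to $X$, $cX$ and $ccX$ because $X$ is a coalgebra. They therefore hold after enlarging $Q'$, and we take the result as $Q_{n+1}$.

The colimit $X''$ of the $Q_n$ is small because $\lambda$ is uncountable. By the second equation the $\delta_n$ induce a map $X'' \to cX''$, which by the other two is a coalgebra structure. The maps $X' \to X'' \to X$ respect it by construction. This proves (1).

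The small coalgebras over $X$ form an essentially small category with $\lambda$-small colimits, which is thus $\lambda$-filtered. The map from their colimit to $X$ is surjective on maps out of small objects, by (1) with $X' = \emptyset$. It is injective on them by (1) with $Q$ a coequalizer. So it is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
J.~Ad\'amek and H.-E.~Porst, \emph{On tree coalgebras and coalgebra presentations}, Theoret. Comput. Sci. \textbf{311} (2004), 257--283.

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge University Press, 1994.

\bibitem{Athorne}
T.~Athorne, \emph{The coalgebraic structure of cell complexes}, Theory Appl. Categ. \textbf{26} (2012), 304--330.

\bibitem{BHKKRS}
M.~Bayeh, K.~Hess, V.~Karpova, M.~K\c{e}dziorek, E.~Riehl, and B.~Shipley, \emph{Left-induced model structures and diagram categories}, Contemp. Math. \textbf{641} (2015), 49--81.

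\bibitem{BG}
J.~Bourke and R.~Garner, \emph{Algebraic weak factorisation systems I: Accessible AWFS}, J. Pure Appl. Algebra \textbf{220} (2016), 108--147.

\bibitem{BH}
J.~Bourke and S.~Henry, \emph{Algebraically cofibrant and fibrant objects revisited}, Homology Homotopy Appl. \textbf{24} (2022); arXiv:2005.05384.

\bibitem{Campbell}
A.~Campbell, \emph{A convenient model category for bicategories}, arXiv:2606.03200, 2026.

\bibitem{CR}
M.~Ching and E.~Riehl, \emph{Coalgebraic models for combinatorial model categories}, Homology Homotopy Appl. \textbf{16} (2014), no.~2, 171--184; arXiv:1403.5303.

\bibitem{Chorny}
B.~Chorny, \emph{An example of a non-cofibrantly generated model category}, arXiv:math/0112176, 2001.

\bibitem{Day}
B.~Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra \textbf{2} (1972), 1--11.

\bibitem{Farjoun}
E.~Dror Farjoun, \emph{Homotopy theories for diagrams of spaces}, Proc. Amer. Math. Soc. \textbf{101} (1987), 181--189.

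\bibitem{Dugger}
D.~Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. \textbf{164} (2001), 177--201.

\bibitem{DuggerU}
D.~Dugger, \emph{Universal homotopy theories}, Adv. Math. \textbf{164} (2001), 144--176.

\bibitem{DK}
W.~G.~Dwyer and D.~M.~Kan, \emph{Function complexes in homotopical algebra}, Topology \textbf{19} (1980), 427--440.

\bibitem{GHSS}
N.~Gambino, S.~Henry, C.~Sattler, and K.~Szumi{\l}o, \emph{The effective model structure and $\infty$-groupoid objects}, Forum Math. Sigma \textbf{10} (2022), e34.

\bibitem{Garner}
R.~Garner, \emph{Understanding the small object argument}, Appl. Categ. Structures \textbf{17} (2009), 247--285.

\bibitem{GKR}
R.~Garner, M.~K\c{e}dziorek, and E.~Riehl, \emph{Lifting accessible model structures}, J. Topol. \textbf{13} (2020), 59--76.

\bibitem{HKRS}
K.~Hess, M.~K\c{e}dziorek, E.~Riehl, and B.~Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. \textbf{10} (2017), 324--369.

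\bibitem{Hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, American Mathematical Society, 1999.

\bibitem{Ramzi}
M.~Ramzi, \emph{Dualizable presentable $\infty$-categories}, arXiv:2410.21537, 2024.

\end{thebibliography}

\end{document}
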